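\documentclass{article}

\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Sort}{\operatorname{SO}}
\newcommand{\II}{I\!I}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathfrak e}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf Linear independence of theta series\\[2mm] without the trace formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
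\end{center}

\vspace*{8mm}
\begin{center}
\begin{minipage}{.8\textwidth}
\noindent
{\small M\"uller deduced from Arthur's classification that the theta series of the positive-definite even unimodular lattices of rank $m\geq24$ first become linearly independent in a degree between $\frac m2$ and $\frac{3m}4$. We give a proof in which a parity count and a mean-square estimate replace the classification.}
\end{minipage}
\end{center}

\footnotetext{Mathematics Subject Classification 11F27 -- 11F46 -- 11H56}

\vspace*{8mm}

\section{Introduction}

Fix a positive multiple $m=2k$ of $8$, and write $\II_{m,0}$ for the set of isometry classes $[L]$ of positive-definite even unimodular lattices of rank $m$. Each class has a \emph{theta series} of degree $g$,
\[ \theta_L^{(g)}(\tau)\coloneqq\frac1{|\Aut(L)|}\sum_{x\in L^g}e^{\pi i\tr((x,x)\tau)}, \]
where $(x,x)$ is the Gram matrix of the tuple $x$ and $\tau$ lies in the Siegel half-space. Extend $[L]\mapsto\theta_L^{(g)}$ to a linear map $\vartheta_m^{(g)}$ on $\C[\II_{m,0}]$, and let $g_m$ be the first degree $g\geq0$ in which this map is injective.

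The first values are $g_8=0$, $g_{16}=4$ and $g_{24}=12$; see \cite{CL} for their history. The inequality $g_{24}\geq12$ comes from a cusp form found by Borcherds, Freitag and Weissauer \cite{BFW}. Salvati Manni \cite{Salvati} extended their construction and obtained $g_m\geq m/2$ whenever $24\mid m$. We give a new proof of the following theorem of M\"uller \cite{Mueller}.

\begin{thm}\label{thm:main}
For every multiple $m\geq24$ of $8$ we have
\[ \frac m2\leq g_m\leq\frac{3m}4. \]
\end{thm}

\begin{rem}
In \cite{Mueller} both inequalities rest on Arthur's endoscopic classification \cite{Arthur}, as extended to inner forms by Ta\"ibi \cite{Taibi}, and hence on the stabilized twisted trace formula. They are stated there conditionally on cases of the weighted fundamental lemma, a proof of which has since appeared in the preprint \cite{HD}. We use none of this, nor the estimates of Deligne and Jacquet--Shalika. Our proof of the lower bound is elementary. For the upper bound we keep B\"ocherer's criterion, which is also the starting point of \cite{Mueller}. The only other results we quote on standard $L$-functions are their meromorphic continuation with poles at integers and the Gindikin--Karpelevich formula.
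\end{rem}

\begin{rem}
The classification gives more than Theorem \ref{thm:main}. M\"uller also shows that $g_m=3m/4$ holds exactly when some elliptic cuspidal eigenform of level one and weight $k$ has vanishing central value. We do not reprove this complement.
\end{rem}

For the lower bound we use the signed sum of \cite{BFW,Salvati}. The issue is to show that it is non-zero, and we do so by letting a $2$-group act on the terms contributing to one coefficient with a single fixed point. A different route, through Ikeda lifts of forms with non-zero central value, is provided by M\"uller and Scheithauer \cite{MS}, who relate Kneser neighbours to Eisenstein series in signature $(m+2,2)$.

For the upper bound we must show that the standard $L$-function of an eigenform $\phi\in\C[\II_{m,0}]$ cannot vanish at an integer $t>m/4$ unless it has a pole further to the right. The quotient $L(s,\phi)/L(s+1,\phi)=\sum a(d)d^{-s}$ occurs in the constant term of an Eisenstein series in signature $(m+1,1)$, as in the work of Langlands \cite{Langlands} and Murase--Sugano \cite{MuraseSugano}. We observe that every rational additive twist of $\sum a(d)e^{-2\pi dz}$ is an inner product of two incomplete Eisenstein series. Cauchy--Schwarz and Parseval then bound the $a(d)$ almost as if they were the coefficients of a cusp form of weight $k$, and this is where $m/4=k/2$ comes from. The last step is modelled on Hecke's bound for cusp forms and on the idea of Duke and Iwaniec \cite{DI} of estimating Dirichlet coefficients through twists.

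Section \ref{sec:eigenforms} collects the background on eigenforms. Section \ref{sec:isotropic} counts isotropic vectors in residue classes, and Section \ref{sec:eisenstein} computes the inner products. Both bounds are proved in Section \ref{sec:proof}, where the lower bound can be read on its own.

\section{Eigenforms and their $L$-functions}\label{sec:eigenforms}

We write $Q(x)=(x,x)/2$ and $L_R=L\otimes R$, and we view $\phi=\sum\phi(L)[L]$ as a function on lattices. The Hecke algebra of $\Ort_m$ acts on these functions \cite[Chapters 3 and 4]{CL}. It is commutative and spanned by real operators which are self-adjoint for the weights $1/|\Aut(L)|$. By the Eichler commutation relations it preserves $\ker\vartheta_m^{(g)}$ (see \cite{Rallis} and \cite[Section 5.1]{CL}). Theta series have rational Fourier coefficients, so this kernel is spanned by real-valued eigenforms. From now on $\phi$ is a real-valued eigenform, normalized by
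\[ \sum_{[L]\in\II_{m,0}}\frac{\phi(L)^2}{|\Aut(L)|}=1. \]

An \emph{$n$-neighbour} of $L$ is an even unimodular lattice $M\subset L_\Q$ such that $M/(L\cap M)\cong\Z/n\Z$. The $n$-neighbours form one orbit of $K_L=\prod_p\Ort(L_{\Z_p})$, and averaging over them is a Hecke operator. We call its eigenvalue $\omega(n)$, so that the mean of $\phi$ over the $n$-neighbours of $L$ is $\omega(n)\phi(L)$. The function $\omega$ is multiplicative and $|\omega(n)|\leq1$.

Let $\alpha_{p,1},\dots,\alpha_{p,m}$ be the eigenvalues of the Satake parameter of $\phi$ at $p$, taken in $\Sort_m(\C)$. For large $\Rea s$ the \emph{standard $L$-function} is
\[ L(s,\phi)\coloneqq\prod_p\prod_{j=1}^m(1-\alpha_{p,j}p^{-s})^{-1}. \]

\begin{thm}\label{thm:quoted}
\begin{enumerate}[(i)]
\item The function $L(s,\phi)$ continues meromorphically to $\C$, and each of its poles in $\Rea s>1$ is an integer.
\item If $\vartheta_m^{(g)}(\phi)=0$ for some $g\geq k$, then there is an integer $t>g-k$ such that $L(t,\phi)=0$ and $L(s,\phi)$ has no pole at any integer larger than $t$.
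\end{enumerate}
\end{thm}

For (i) see \cite{KR}, \cite{MuraseSugano} or \cite[Theorem 9.1]{Yamana}. Part (ii) is contained in B\"ocherer's criterion \cite[Theorem 3.4]{Boecherer}.

\section{Isotropic vectors and neighbours}\label{sec:isotropic}

Let $\Lambda$ be the even unimodular lattice of signature $(m+1,1)$ and put $v\cdot w=-(v,w)$. Choose one half of the light cone. Let $\mathcal C$ be the set of primitive vectors of $\Lambda$ on it and $G\subset\Aut(\Lambda)$ the subgroup preserving it. Every $w\in\mathcal C$ admits a \emph{splitting}
\[ \Lambda=L\oplus\Z^2,\qquad Q(y,b,b')=Q(y)-bb',\qquad w=(0,0,1), \]
and $w\mapsto[w^\perp/\Z w]=[L]$ identifies $G\backslash\mathcal C$ with $\II_{m,0}$ (cf.\ \cite[Chapter 26]{CS}). We set $\phi(w)=\phi(L)$.

Fix a splitting. The elements of $\mathcal C$ other than $w$ are the vectors
\[ v_x=d(x)\,(x,1,Q(x)),\qquad x\in L_\Q, \]
where $d(x)=v_x\cdot w$ is the least positive integer $d$ with $dx\in L$ and $dQ(x)\in\Z$. The stabilizer of $w$ is $L\rtimes\Aut(L)$, acting on $x$ by affine maps. Projection along $v_x$ identifies $v_x^\perp/\Z v_x$ with
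\[ L^x=\{y-bx\mid y\in L,\ b\in\Z,\ (y,x)-bQ(x)\in\Z\}. \]
If $x$ has order $o$ modulo $L$, then $(L,x)+\Z=o^{-1}\Z$, so the integers $b$ which occur here are the multiples of $d(x)/o$. Hence $L^x$ is an $n(x)$-neighbour of $L$ with $n(x)=o^2/d(x)$.

Both $d(x)$ and $L^x$ depend only on $x\in L_\Q/L=\bigoplus_pL_{\Q_p}/L_{\Z_p}$, and both can be computed one prime at a time. In particular $x\mapsto L^x$ is $K_L$-equivariant. Every finite $K_L$-stable set $S\subset L_\Q/L$ therefore satisfies
\begin{equation}\label{eq:average}
\sum_{x\in S}\phi(v_x)=\phi(L)\sum_{x\in S}\omega(n(x)).
\end{equation}
We define
\[ a(d)\coloneqq d^{-k}\sum_{\substack{x\in L_\Q/L\\ d(x)=d}}\omega(n(x)),\qquad c(s)\coloneqq\sum_{d\geq1}a(d)d^{-s}=\prod_pc_p(s). \]
The $a(d)$ are real, multiplicative and independent of $L$, and $|a(d)|\leq d^k$.

The stabilizer of the line $\Q w$ in $\Sort(\Lambda_\Q)$ has Levi factor $\GL_1\times\Sort_m$ and unipotent radical $L_\Q$, and the $v_x$ make up the big Bruhat cell. Thus
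\[ c_p(s)=\int_{L_{\Q_p}}\omega(n(x))\,d(x)^{-s-k}\dd x \]
is the standard intertwining integral of the spherical vector in the representation induced from $|\cdot|^s$ and $\phi$. The Gindikin--Karpelevich formula (\cite{Langlands}, \cite[Chapter 4]{Shahidi}) evaluates it as
\begin{equation}\label{eq:GK}
c_p(s)=\prod_{j=1}^m\frac{1-\alpha_{p,j}p^{-s-1}}{1-\alpha_{p,j}p^{-s}},\qquad\text{so that}\qquad c(s)=\frac{L(s,\phi)}{L(s+1,\phi)}.
\end{equation}
Restricting $v_x$ to a residue class changes this series only slightly.

\begin{lem}\label{lem:congruence}
Let $q\geq1$ and $\lambda\in(\Z/q\Z)^\times$. For large $\Rea s$ we have
\[ \sum_{\substack{x\in L_\Q/L\\ v_x\equiv\lambda w\bmod q\Lambda}}\frac{\phi(v_x)}{d(x)^{s+k}}=\phi(L)\,c(s,q),\qquad c(s,q)\coloneqq\frac{c(s)}{q^{1+2s}}\prod_{p\mid q}\frac{1-p^{-k}c_p(s)^{-1}}{1-p^{-1-2s}}. \]
\end{lem}

\begin{proof}
Let $p^\mu$, $\mu\geq1$, exactly divide $q$. Write $x=p^{-j}u$ with $u\in L_{\Z_p}$ and $j\geq0$ minimal, and put $p^\nu=\gcd(Q(u),p^j)$ and $l=j-\nu$. The $p$-part of $n(x)$ is $p^\nu$, we have $d(x)=d'p^{\nu+2l}$ with $p\nmid d'$, and
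\[ v_x=d'\,(p^lu,\ p^{\nu+2l},\ p^{-\nu}Q(u)). \]
So $v_x\equiv\lambda w\bmod p^\mu$ if and only if
\begin{equation}\label{eq:local}
l\geq\mu\qquad\text{and}\qquad d'p^{-\nu}Q(u)\equiv\lambda\bmod p^\mu.
\end{equation}
For a fixed value of $d(x)$ this is an $\Ort(L_{\Z_p})$-invariant condition on the $p$-component of $x$. By \eqref{eq:average} it suffices to find its effect on the factor $c_p(s)$.

Fix $\nu$ and $l$ with $j=\nu+l\geq1$. Then $p^{-\nu}Q(u)$ lies in $(\Z/p^l\Z)^\times$. By Hensel's lemma each value is taken by $\delta_\nu p^{j(m-1)}$ primitive vectors $u$ modulo $p^j$, where $\delta_\nu$ depends only on whether $\nu=0$. The split form $Q$ represents a unit modulo $p$ in $p^{m-1}-p^{k-1}$ ways, so $\delta_0=1-p^{-k}$. Put
\[ Y=p^{-1-2s},\qquad N=\sum_{\nu\geq0}\delta_\nu\,\omega(p^\nu)\,p^{\nu(k-1-s)}. \]
We have $p^{j(m-1)-(\nu+2l)(s+k)}=p^{\nu(k-1-s)}Y^l$, and the term $j=0$ contributes $1=p^{-k}+\delta_0$. Hence
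\[ c_p(s)=p^{-k}+N\sum_{l\geq0}|(\Z/p^l\Z)^\times|\,Y^l=p^{-k}+N\,\frac{1-Y}{1-pY}. \]
For $l\geq\mu$, condition \eqref{eq:local} leaves $p^{l-\mu}$ values of $p^{-\nu}Q(u)$, whatever $d'$ and $\lambda$ are. It therefore replaces $c_p(s)$ by
\[ N\sum_{l\geq\mu}p^{l-\mu}Y^l=\frac{NY^\mu}{1-pY}=Y^\mu\,\frac{c_p(s)-p^{-k}}{1-Y}.\qedhere \]
\end{proof}

\section{Incomplete Eisenstein series}\label{sec:eisenstein}

Let $\mathcal H$ be the hyperbolic space of all $\xi\in\Lambda_\R$ with $Q(\xi)=-1$ inside the chosen half-cone. In a splitting we write $\xi=(ru,r,rQ(u)+r^{-1})$ with $u\in L_\R$ and $r>0$. The measure $\mathrm d\xi=r^{m-1}\dd r\dd u$ is invariant under isometries and independent of the splitting, and
\[ w\cdot\xi=r,\qquad v_x\cdot\xi=d(x)\bigl(rQ(u-x)+r^{-1}\bigr). \]
We need twisted inner products of series of the form $\sum_{v\in\mathcal C}\phi(v)h(v\cdot\xi)$. They are given by the usual unfolding. Write $\widetilde h(s)=\int_0^\infty h(r)r^{s-1}\dd r$.

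\begin{lem}\label{lem:unfold}
Let $h,h'$ be bounded measurable functions on $(0,\infty)$ of rapid decay at $\infty$. Let $\kappa$ be a bounded $G$-invariant function on $\mathcal C\times\mathcal C$. Suppose that there are numbers $\kappa_0$ and $b(d)$ such that in every splitting
\[ \kappa(w,w)=\kappa_0,\qquad d^{-k}\sum_{\substack{x\in L_\Q/L\\ d(x)=d}}\kappa(v_x,w)\phi(v_x)=b(d)\phi(L). \]
Then
\begin{multline*}
\int_{G\backslash\mathcal H}\sum_{v,w\in\mathcal C}\kappa(v,w)\phi(v)\phi(w)\,h(v\cdot\xi)h'(w\cdot\xi)\dd\xi\\
=\kappa_0\int_0^\infty h(r)h'(r)r^{m-1}\dd r+\sum_{d\geq1}b(d)J(d),
\end{multline*}
where
\[ J(d)=\frac{(2\pi)^k}{\Gamma(k)}\iint_{rr'>d}h(r')h'(r)(rr'-d)^{k-1}\dd r\dd r'. \]
For $\Rea s>0$ the Mellin transform of $J$ is
\begin{equation}\label{eq:mellin}
\widetilde J(s)=(2\pi)^k\frac{\Gamma(s)}{\Gamma(s+k)}\,\widetilde h(s+k)\,\widetilde{h'}(s+k).
\end{equation}
\end{lem}

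\begin{proof}
Unfold the sum over $w$. The orbit belonging to $[L]$ contributes
\[ \frac{\phi(L)}{|\Aut(L)|}\int_0^\infty\int_{L_\R/L}\sum_{v\in\mathcal C}\kappa(v,w)\phi(v)h(v\cdot\xi)\,h'(r)r^{m-1}\dd u\dd r. \]
By the normalization of $\phi$, the terms $v=w$ add up to the first summand of the formula. The terms $v=v_x$ with $x$ in a fixed class modulo $L$ and $d(x)=d$ combine to $\kappa(v_x,w)\phi(v_x)$ times
\[ \int_0^\infty\int_{L_\R}h\bigl(d(rQ(u)+r^{-1})\bigr)h'(r)r^{m-1}\dd u\dd r. \]
The image of $\mathrm du$ under $T=Q(u)$ is $(2\pi)^k\Gamma(k)^{-1}T^{k-1}\dd T$, and the substitution $r'=d(rT+r^{-1})$ turns the last integral into $d^{-k}J(d)$. This gives the second summand. The same computation with absolute values justifies the rearrangements, since $J$ decays rapidly. Formula \eqref{eq:mellin} is Euler's beta integral.
\end{proof}

Positivity of the norm already controls $c(s)$ away from the real axis.

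\begin{lem}\label{lem:growth}
Let $\sigma>0$ and suppose that $c(s)$ has no pole on $[\sigma,\infty)$. Then $c(s)$ is holomorphic and $O(|s|^{k+2})$ in $\Rea s\geq\sigma$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:unfold} with $\kappa=1$ and with $h=h'$ the indicator function of $(0,\sqrt X]$. The integrand is a square. Dividing by $X^k$ gives
\[ A(X)\coloneqq\frac1m+\sum_{d\geq1}a(d)J_1(d/X)\geq0, \]
where $J_1$ is the function $J$ for $X=1$, which vanishes on $[1,\infty)$. For large $\Rea s$, \eqref{eq:mellin} yields
\[ \int_1^\infty A(X)X^{-s-1}\dd X=\frac1{ms}+\frac{(2\pi)^k\,c(s)}{s(s+1)\cdots(s+k-1)(s+k)^2}. \]
By Landau's theorem \cite[Lemma 15.1]{MV}, such an integral with $A\geq0$ is singular at its abscissa of convergence. The abscissa is thus smaller than $\sigma$, and the integral is holomorphic and bounded in $\Rea s\geq\sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

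We begin with the lower bound. The lattice in the proof is obtained from a code as the Leech lattice is obtained from the Golay code (cf.\ \cite{KKM}).

\begin{prp}\label{prp:lower}
If $m\geq24$ and $g<k$, then $\vartheta_m^{(g)}$ is not injective.
\end{prp}

\begin{proof}
Doubly even self-dual binary codes of minimum weight $8$ exist in lengths $24$, $32$ and $40$ \cite[Chapter 19]{MacWS}. Taking direct sums, we get such a code $C$ of length $m$. In $\R^m$ put
\[ B=\Bigl\{x\in\Z^m\Bigm|x\bmod2\in C,\ \sum x_i\equiv0\bmod4\Bigr\},\qquad\rho=\Bigl(\frac12+\frac m4,\frac12,\dots,\frac12\Bigr). \]
The lattice $B$ has covolume $2^{k+1}$ and contains $2\rho$. For $x\in B$ we have $(x,x)\in4\Z$ and $(x,\rho)\in2\Z$, and also $(\rho,\rho)\in4\Z$. Hence $L=(B+\Z\rho)/\sqrt2$ is even and unimodular. For $\gamma\in C$ let $s_\gamma$ change the signs of the coordinates in the support of $\gamma$. As $C$ is doubly even and self-dual, $1-s_\gamma$ maps $B$ and $\rho$ into $B$. So the $2$-group $C$ acts on $L$.

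Let $D=D_m\cup(D_m+(\frac12,\dots,\frac12))$ be the even unimodular lattice with root system $D_m$. We claim that \emph{$L$ has an odd number of sublattices isometric to $\sqrt2D$}. It suffices to show that $C$ fixes exactly one of them. It fixes $\sqrt2D$ itself, which lies in $L$ because $2D\subset B$.

Let $M$ be any fixed one. Automorphisms of $D$ are signed permutations, so $M$ has $m$ well-defined orthogonal axes, and $C$ permutes them. If $u$ is a unit vector on one of these axes, then
\[ P(\gamma)\coloneqq(u,s_\gamma u)=\sum_iu_i^2(-1)^{\gamma_i} \]
takes only the values $0,\pm1$. Thus $P^3=P$. The characters $\prod_{i\in I}(-1)^{\gamma_i}$ of $C$ with $|I|\leq3$ are distinct, since $C^\perp=C$ has minimum weight $8$. Comparing their coefficients for $|I|=3$ gives $6\prod_{i\in I}u_i^2=0$, so $u$ has at most two non-zero coordinates. Moreover $2\sqrt2u\in M\subset L$ implies $8u\in\Z^m$, and $64$ is not a sum of two non-zero squares. The axes of $M$ are therefore the coordinate axes, and $M$ is $\sqrt2D$ or its mirror image in a coordinate hyperplane. The latter contains $(-1,1,\dots,1)/\sqrt2\notin L$. This proves the claim.

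Now we form the signed sum of \cite{BFW}. Let $F$ run over the $k$-dimensional subspaces of $L/2L$ on which $Q$ vanishes modulo $2$, and let $\sqrt2L_F$ be the preimage of $F$ in $L$. Then $L_F$ is even and unimodular. The $F$ fall into two families, with $F$ and $F'$ in the same family exactly when $\dim F/(F\cap F')$ is even \cite[Chapter 11]{Taylor}. Put $\epsilon(F)=1$ on one family and $\epsilon(F)=-1$ on the other, and set
\[ \psi=\sum_F\epsilon(F)\,|\Aut(L_F)|\,[L_F]. \]
A sublattice $M\cong\sqrt2D$ of $L$ has dual $\frac12M\supset L$. So it contains $2L$ and is one of the $\sqrt2L_F$. By the claim, the coefficient of $[D]$ in $\psi$ is an odd multiple of $|\Aut(D)|$, and $\psi\neq0$. On the other hand
\[ \vartheta_m^{(g)}(\psi)=\sum_{x\in L^g}e^{\pi i\tr((x,x)\tau)/2}\sum_{F\supset W_x}\epsilon(F), \]
where $W_x\subset L/2L$ is spanned by the entries of $x$. Since $\dim W_x^\perp>k$, there is a $y\in W_x^\perp$ with $Q(y)=1$. The reflection $z\mapsto z+(z,y)y$ fixes $W_x$. As $y\notin F=F^\perp$, it moves each $F$ to a subspace meeting $F$ in codimension one. So it reverses $\epsilon$, and every inner sum vanishes.
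\end{proof}

For the upper bound let
\[ \beta\coloneqq\inf\Bigl\{\sigma\in\R\Bigm|\sum_{d\geq1}a(d)^2d^{-2\sigma}<\infty\Bigr\}\leq k+\frac12. \]
We record two consequences of \eqref{eq:GK}.
\begin{enumerate}[1)]
\item\label{obs:satake} We have $|\alpha_{p,j}|\leq p^\beta$. Indeed, the series $c_p(s)$ converges for $\Rea s>\beta$, and the pole in \eqref{eq:GK} coming from an $\alpha_{p,j}$ of largest modulus is not cancelled by the numerator.
\item\label{obs:nonzero} The function $L(s,\phi)$ is holomorphic and non-zero for $\Rea s>\beta+\frac12$. By Cauchy--Schwarz $c(s)$ converges absolutely there, and by Observation \ref{obs:satake} none of its Euler factors vanishes. Now use $L(s,\phi)=c(s)\cdots c(s+n-1)L(s+n,\phi)$ with $n$ large.
\end{enumerate}

\begin{prp}\label{prp:upper}
Let $t\geq\frac k2+1$ and suppose that $L(s,\phi)$ has no pole on $(t-1,\infty)$. Then $L(t,\phi)\neq0$.
\end{prp}

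\begin{proof}
Assume that $L(t,\phi)=0$. Observation \ref{obs:nonzero} gives $\beta\geq t-\frac12$. Setting $\sigma=\beta-\frac14$, we get
\[ 2\beta\geq k+1,\qquad2\sigma>k,\qquad\sigma>t-1. \]
We will bound the $a(d)$ in a way that contradicts the definition of $\beta$. Implied constants depend only on $m$ and $\phi$.

By \eqref{eq:GK}, Observation \ref{obs:nonzero} and the hypothesis, $c(s)$ has no pole on $[\sigma,\infty)$, so Lemma \ref{lem:growth} applies. By Observation \ref{obs:satake}, $c_p(s)^{-1}$ is holomorphic in $\Rea s\geq\sigma$ and
\[ |p^{-k}c_p(s)^{-1}|\leq p^{-k}\left(\frac{1+p^{1/4}}{1-p^{-3/4}}\right)^m\ll p^{-k/2}\leq p^{-2}. \]
The product over $p\mid q$ in Lemma \ref{lem:congruence} is thus bounded independently of $q$. Hence $c(s,q)$ is holomorphic in $\Rea s\geq\sigma$, where it satisfies
\begin{equation}\label{eq:cq}
c(s,q)\ll q^{-1-2\sigma}|s|^{k+2}.
\end{equation}

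Let $1\leq q\leq R$ be integers and let $z\in\C$ satisfy $\Rea z=R^{-2}$ and $|\Ima z|\leq1/(qR)$. Then
\begin{equation}\label{eq:z}
R^{-2}\leq|z|\leq\frac2{qR}.
\end{equation}
Give $\C[\Lambda/q\Lambda]$ the orthonormal basis $(\ee_v)$. For $j=0,1$ define
\[ h_j(r)=r^je^{-\pi zr^2},\qquad E_j(\xi)=\sum_{v\in\mathcal C}\phi(v)h_j(v\cdot\xi)\,\ee_v, \]
and note that $\widetilde h_j(s)=\frac12(\pi z)^{-(s+j)/2}\Gamma(\frac{s+j}2)$. By Lemma \ref{lem:unfold} the $E_j$ belong to the Hilbert space of $G$-equivariant maps $\mathcal H\to\C[\Lambda/q\Lambda]$ that are square-integrable on $G\backslash\mathcal H$. On this space we have the unitary operators
\[ U_\lambda\ee_v=\ee_{\lambda v}\quad(\lambda\in(\Z/q\Z)^\times),\qquad\mathcal F\ee_v=q^{-k-1}\sum_{w\in\Lambda/q\Lambda}e^{2\pi i\,v\cdot w/q}\,\ee_w. \]

\emph{The $U_\lambda E_j$ are almost orthogonal.} Apply Lemma \ref{lem:unfold} to $h_j$ and $\overline{h_j}$, with $\kappa$ the indicator function of $v\equiv\lambda w\bmod q\Lambda$. As $w$ is primitive, $\kappa_0=\delta_{\lambda,1}$. Lemma \ref{lem:congruence} and Mellin inversion give
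\begin{multline*}
\langle E_j,U_\lambda E_j\rangle=\delta_{\lambda,1}\,\frac{\Gamma(k+j)}2\left(\frac{R^2}{2\pi}\right)^{k+j}\\
+\frac{(2\pi)^k}{8\pi i}\int_{\Rea s=k+2}c(s,q)\,\frac{\Gamma(s)\,\Gamma(\frac{s+k+j}2)^2}{\Gamma(s+k)}\,(\pi|z|)^{-s-k-j}\dd s.
\end{multline*}
The integral depends on $z$ only through $|z|$, and its gamma factors decay exponentially. Move the contour to $\Rea s=\sigma$. By \eqref{eq:cq}, \eqref{eq:z} and $2\sigma>k$,
\begin{align*}
(q|z|)^{k+j}\,|\langle E_j,U_\lambda E_j\rangle|&\ll\delta_{\lambda,1}R^{k+j}+q^{k+j-1-2\sigma}|z|^{-\sigma}\\
&\leq\delta_{\lambda,1}R^{k+j}+q^{j-1}R^{2\sigma}.
\end{align*}
In particular
\begin{equation}\label{eq:gram}
(q|z|)^k\sum_\lambda|\langle E_0,U_\lambda E_0\rangle|\ll R^{2\sigma},\qquad(q|z|)^{k+1}\|E_1\|^2\ll R^{2\beta}.
\end{equation}

\emph{The additive twists are inner products.} Apply Lemma \ref{lem:unfold} to $h_0$ and $h_1$ with $\kappa(v,w)=e^{2\pi i\lambda v\cdot w/q}$. Here $\kappa_0=1$ and $b(d)=a(d)e^{2\pi i\lambda d/q}$. The duplication formula reduces \eqref{eq:mellin} to $\frac12z^{-k-1/2}(2\pi z)^{-s}\Gamma(s)$, so that $J(d)=\frac12z^{-k-1/2}e^{-2\pi dz}$. With
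\[ f(z)\coloneqq\frac{\Gamma(k+\frac12)}{(2\pi)^{k+1/2}}+\sum_{d\geq1}a(d)e^{-2\pi dz}, \]
whose constant term accounts for the diagonal $v=w$, the lemma reads
\begin{equation}\label{eq:key}
f(z-i\lambda/q)=2z^{k+1/2}q^{k+1}\,\langle\mathcal FU_\lambda E_0,\overline{E_1}\rangle.
\end{equation}

\emph{The mean square.} For finitely many vectors $u_\lambda$ and $u$ in a Hilbert space,
\[ \sum_\lambda|\langle u_\lambda,u\rangle|^2\leq\|u\|^2\max_\mu\sum_\lambda|\langle u_\mu,u_\lambda\rangle|, \]
because the eigenvalues of the Gram matrix are bounded by its largest absolute row sum. (This is Bombieri's form of Bessel's inequality.) Take $u_\lambda=\mathcal FU_\lambda E_0$ and $u=\overline{E_1}$. Then $\langle u_\mu,u_\lambda\rangle=\langle E_0,U_{\lambda/\mu}E_0\rangle$, so \eqref{eq:gram} and \eqref{eq:key} give
\[ \sum_{\lambda\in(\Z/q\Z)^\times}|f(z-i\lambda/q)|^2\ll qR^{2\sigma+2\beta}. \]
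By Dirichlet's approximation theorem, the intervals of radius $1/(qR)$ around the reduced fractions $\lambda/q$ with $q\leq R$ cover $\R/\Z$. Parseval's identity now yields
\[ \sum_{d\leq R^2}a(d)^2\ll\int_0^1|f(R^{-2}-iy)|^2\dd y\ll\sum_{q\leq R}\frac1{qR}\,qR^{2\sigma+2\beta}=R^{4\beta-1/2}. \]
So $\sum_{d\leq X}a(d)^2\ll X^{2\beta-1/4}$ for all $X\geq1$. Partial summation gives $\beta\leq\beta-\frac18$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prp:lower} gives $g_m\geq m/2$. Suppose that $\vartheta_m^{(3m/4)}$ is not injective, and choose a normalized real-valued eigenform $\phi$ in its kernel. By Theorem \ref{thm:quoted}\,(ii), $L(s,\phi)$ vanishes at an integer $t>k/2$ and has no pole at a larger integer. Since $k$ is even, $t\geq k/2+1$. By Theorem \ref{thm:quoted}\,(i) there is no pole at all on $(t-1,\infty)$. This contradicts Proposition \ref{prp:upper}, and so $g_m\leq3m/4$.
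\end{proof}

\end{document}
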